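\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\bi}{\mathbf{b}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\slk}{\mathrm{sl}}
\newcommand{\TB}{\overline{\mathrm{tb}}}
\newcommand{\SL}{\overline{\mathrm{sl}}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title[Reverse parallel links and reverse string satellites]{The Braid Indices of Reverse Parallel Links and Reverse String Satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diao and Morton found the braid indices of the reverse parallel links of alternating knots. We remove the alternating hypothesis. For every knot $K$, with mirror image $K^*$ and arc index $\alpha(K)$, the reverse parallel with framing $f$ has braid index
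\[
\alpha(K)+\dist\bigl(f,[\TB(K),-\TB(K^*)]\bigr),
\]
where $\TB$ is the maximal Thurston--Bennequin number. There is a corresponding formula for every link. We then decide whether $\alpha(K)$ is a lower bound for the braid index of every reverse string satellite of $K$, as asserted by Birman and Menasco. It is when $K$ is not slice, and in that case we prove a stronger bound, linear in the number of strings. For suitable slice knots it fails by an arbitrarily large amount.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Lower bounds for the braid index $\bi(L)$ of an oriented link usually come from the Homfly polynomial, so exact values tend to be known only where that polynomial can be controlled. Diao and Morton \cite{DM} obtained such control for the reverse parallels of alternating knots. Mironov, Sati, Singh and Stoimenov \cite{MSSS} have since treated torus knots and links. Here we use contact topology to deal with the reverse parallels of all knots and links, and then with general satellites.

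The \emph{reverse parallel} $\K_f$ of a knot $K$ is the oriented boundary of an annulus with core $K$ and framing $f$. Its two components have linking number $-f$. We write $L^*$ for the mirror image of a link $L$, $\alpha(L)$ for its arc index and $\TB(L)$ for its maximal Thurston--Bennequin number. Put
\[
t_0(K)=\TB(K),\qquad t_1(K)=-\TB(K^*).
\]
Dynnikov and Prasolov \cite{DP} proved that $t_1(K)-t_0(K)=\alpha(K)$.

\begin{theorem}\label{main}
For every knot $K$ and every integer $f$,
\[
\bi(\K_f)=\begin{cases}
\alpha(K)+t_0(K)-f, & \text{if } f<t_0(K),\\
\alpha(K), & \text{if } t_0(K)\le f\le t_1(K),\\
\alpha(K)-t_1(K)+f, & \text{if } f>t_1(K).
\end{cases}
\]
\end{theorem}

If $K$ has a reduced alternating diagram $D$ then, in the notation of \cite{DM}, we have $t_0(K)=w(D)-v_-(D)$ and $t_1(K)=w(D)+v_+(D)$ by \cite{LNg}, so that $\alpha(K)=c(D)+2$. This case is the main theorem of \cite{DM}.

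For a link $L$ with $\ell$ ordered components and $f\in\Z^\ell$, let $\LL_f$ be obtained by replacing the $i$-th component by its reverse parallel with framing $f_i$, for each $i$. Let $\TT(L)\subset\Z^\ell$ be the set of vectors $(\tb(\Lambda_1),\dots,\tb(\Lambda_\ell))$, where $\Lambda_1\cup\dots\cup\Lambda_\ell$ is a Legendrian representative of $L$. Distances are measured in the norm $\sum|x_i|$.

\begin{theorem}\label{links}
For every link $L$ and every $f\in\Z^\ell$,
\[
\bi(\LL_f)=\dist(f,\TT(L))+\dist(-f,\TT(L^*)).
\]
The least value of $\bi(\LL_f)$ as $f$ varies is $\alpha(L)$.
\end{theorem}

Now let $S$ be an oriented link in a solid torus $V$ whose core is a non-trivial knot $K$. Suppose that the \emph{wrapping number} $\omega$, the least number of points in which a meridian disc meets $S$, is positive. Orient $K$ so that the winding number $w$ is non-negative, and write $\omega=p+q$ and $w=p-q$. We call $S$ a \emph{satellite of $K$ with $p$ forward and $q$ reverse strings}. It is a \emph{reverse string satellite} if $q\ge1$.

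According to Birman and Menasco \cite{BM}, every reverse string satellite of $K$ has braid index at least $\alpha(K)$. Their analysis of essential tori omitted some cases \cite{KNg}, and the validity of this bound is left undecided in \cite{DM}. We show that it holds, in a stronger form, outside a narrow class of companions. Call $K$ \emph{exceptional} if it is smoothly slice and one of $\TB(K)$, $\TB(K^*)$ equals $-1$.

\begin{theorem}\label{satellite}
Let $S$ be a satellite of a non-exceptional knot $K$, with $p$ forward and $q$ reverse strings. Then
\begin{equation}\label{satb}
\bi(S)\ge (p-q)\,\bi(K)+q\,(\alpha(K)-2)+\frac{2q}{p}.
\end{equation}
In particular $\bi(S)\ge\alpha(K)$ if $q\ge1$. Moreover,
\begin{equation}\label{sata}
\alpha(S)-2\ge(p+q)(\alpha(K)-2).
\end{equation}
\end{theorem}

Equality holds in (\ref{satb}) for cables, and for $\K_f$ when $t_0(K)\le f\le t_1(K)$.

For Whitehead doubles we can allow any companion. Let $W_\pm(K,f)$ be the boundary of the plumbing of the annulus spanning $\K_f$ with a Hopf band, where the sign is that of the crossings in the clasp. Since $W_+(K,f)^*=W_-(K^*,-f)$, it is enough to state the result for one sign.

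\begin{theorem}\label{whitehead}
For every non-trivial knot $K$ and every integer $f$,
\[
\bi(W_-(K,f))=\alpha(K)+\dist\bigl(f,[t_0(K)+1,\,t_1(K)]\bigr),
\]
except possibly when $K$ is slice, $t_0(K)=-1$ and $f=0$. In that case the braid index is $\alpha(K)$ or $\alpha(K)-1$.
\end{theorem}

Neither of the last two theorems holds without an exception, and the Birman--Menasco bound is false in general.

\begin{theorem}\label{counter}
{\rm(i)} There is a non-trivial slice knot $K$ such that $\bi(W_-(K,0))=\alpha(K)-1$.

{\rm(ii)} For every $j\ge0$ there are a non-trivial slice knot $K$ and a satellite knot $S$ of $K$, with $p=q=1$, such that
\[
\bi(S)\le\alpha(K)-1-j\quad\text{and}\quad \alpha(S)-2\le2(\alpha(K)-2)-2j.
\]
\end{theorem}

The lower bounds are proved in section \ref{s2}. For reverse parallels they come from the dividing curves on a convex annulus. For general satellites we re-embed a large cyclic cover of the companion solid torus along a torus knot, and apply Schubert's bound for the bridge number. Section \ref{s3} contains the constructions which give the upper bounds, followed by remarks on related work.

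\section{The lower bounds}\label{s2}

Write $\SL(L)$ for the maximal self-linking number of $L$, and $x_+=\max(x,0)$. The aim of this section is to prove theorem \ref{satellite} and the following estimates.

\begin{theorem}\label{lower}
{\rm(i)} For every link $L$ we have $\SL(\LL_f)\le-2\,\dist(f,\TT(L))$.

{\rm(ii)} For every non-trivial knot $K$ we have
\begin{align*}
\SL(W_+(K,f))&\le 1-2(f-t_0(K))_+,\\
\SL(W_-(K,f))&\le -3-2(f-t_0(K)-1)_+,
\end{align*}
except that the second bound is replaced by $-1$ when $K$ is slice, $t_0(K)=-1$ and $f=0$.
\end{theorem}

\subsection{Legendrian and transverse links}

We work in the standard contact structure $\xi$ on $S^3$. See \cite{Geiges} for general background, and \cite{Giroux,H1} for convex surfaces and bypasses.

A closed $n$-braid with exponent sum $e$ is a transverse link with $\slk=e-n$. Every transverse link is the positive push-off of a Legendrian link $\Lambda$, and then $\slk=\tb(\Lambda)-r(\Lambda)$, where $r$ is the rotation number. Negative stabilisation of $\Lambda$ does not change the push-off. A Legendrian unknot has $\tb+|r|\le-1$, and a slice knot has $\TB\le-1$ \cite{R2}.

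\begin{theorem}[\cite{DP}; see also \cite{LM} for (\ref{jones})]
For every oriented link $L$,
\begin{align}
\alpha(L)&=-\TB(L)-\TB(L^*),\label{arc}\\
2\,\bi(L)&=-\SL(L)-\SL(L^*).\label{jones}
\end{align}
\end{theorem}

Thus theorem \ref{lower} gives lower bounds for braid indices. It also follows from (\ref{jones}) that a braid with the least number of strings realises $\SL$.

Let $K$ be a non-trivial knot with meridian $\mu$ and preferred longitude $\lambda$. For $d\ge1$ coprime to $k$, let $K_{d,k}$ be the cable in the class $k\mu+d\lambda$. Williams \cite{Williams} proved that $\bi(K_{d,k})=d\,\bi(K)$. Cabling a minimal braid for $K$ with exponent sum $e$ therefore gives a minimal braid for $K_{d,k}$. Its exponent sum is $d^2e+(k-de)(d-1)$, and so
\begin{equation}\label{cable}
\SL(K_{d,k})=d\,\SL(K)+k(d-1);
\end{equation}
compare \cite{Kawamuro}.

\subsection{Convex annuli}

\begin{proof}[Proof of theorem \ref{lower}(i)]
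Let $T$ be a transverse representative of $\LL_f$, and write it as the push-off of a Legendrian link $\Lambda$. Then $\Lambda$ bounds a union $A=A_1\cup\dots\cup A_\ell$ of disjoint annuli with core $L$ and framings $f_i$. After negative stabilisations every component of $\Lambda$ has negative twisting relative to $A$. We may then take $A$ to be convex, and its dividing set $\Gamma$ meets every boundary component.

Let $n$ be the number of arcs in $\Gamma$, and let $R_\pm$ be the positive and negative regions. Kanda's formulas \cite{Kanda} are $\tb(\Lambda)=-n$ and $r(\Lambda)=\chi(R_+)-\chi(R_-)$. Since $0=\chi(A)=\chi(R_+)+\chi(R_-)-n$, we obtain
\[
\slk(T)=-2\chi(R_+).
\]

Let $2k_i$ be the number of arcs of $\Gamma$ joining the two boundary components of $A_i$. No closed dividing curve bounds a disc in $A$, as $\xi$ is tight. Hence every component of $R_+$ is a disc or an annulus. Each of the $2k_i$ arcs borders a disc component of $R_+$, and no component borders more than two of them. It follows that $\chi(R_+\cap A_i)\ge k_i$.

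Choose a core $C_i$ of $A_i$ meeting $\Gamma$ in exactly $2k_i$ points. Every component of the complement of $\Gamma\cup\bigcup C_i$ is adjacent to $\Gamma$. This holds also when $k_i=0$, because $\Gamma$ meets both boundary circles. By the Legendrian realisation principle \cite{H1} we can make all the $C_i$ Legendrian, and then $C_i$ has twisting $-k_i$ relative to $A_i$. So $(f_1-k_1,\dots,f_\ell-k_\ell)\in\TT(L)$, and
\[
\slk(T)\le-2\sum k_i\le-2\,\dist(f,\TT(L)).\qedhere
\]
\end{proof}

This is the only estimate needed for theorems \ref{main} and \ref{links}.

\subsection{Solid tori in the standard sphere}

Let $V$ be a tight solid torus with convex boundary and a chosen longitude $\lambda$, which is the preferred longitude when $V\subset S^3$. Its \emph{slope} is $s=k/d$, with $d\ge1$, if the dividing curves lie in the primitive class $k\mu+d\lambda$. There may be more than two of them. We use the following facts from Honda's classification \cite{H1,H2}.

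\begin{itemize}
\item[(H1)] If $s$ is an integer, then the structure is the $S^1$-invariant one determined by the dividing set of a convex meridian disc whose Legendrian boundary meets each dividing curve once. Non-isotopic dividing sets give non-isotopic structures. Hence this dividing set does not depend on the choice of disc.
\item[(H2)] $V$ is the union of a concentric solid torus $V'$, with just two dividing curves of slope $s$, and a non-rotative collar. The collar is an $S^1$-invariant product $A\times S^1$. Two dividing arcs cross the annulus $A$, and the others have both ends on its outer boundary.
\item[(H3)] $V'$ is the union of a standard neighbourhood of a Legendrian core with twisting $\lfloor s\rfloor$ and a sequence of basic slices. These correspond to the edges of the shortest increasing Farey path $\lfloor s\rfloor=s_0<\dots<s_h=s$. Each slice is determined by its slopes and a sign, and $V'$ is universally tight exactly when the signs agree.
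\end{itemize}

In (H2) we can extend $A$ outwards so as to join one end of an outermost boundary-parallel arc to the neighbouring end of another arc. Repeating this leaves only two crossing arcs, and the enlarged collar is then an invariant neighbourhood of $\partial V'$. So $V$ has a contact embedding in $V'$ as a concentric solid torus, preserving $\lambda$. In particular $V$ is universally tight if $V'$ is. Also, if $s$ is an integer then $V$ embeds concentrically in any neighbourhood of any oriented Legendrian knot, with the framing $s$ going to the contact framing.

A torus between two slices of opposite signs in (H3) is called \emph{mixed}. We need the following part of a theorem of Christian and Menke.

\begin{theorem}[{\cite[Theorem 1.1]{CM}}]\label{menke}
Let $F$ be a mixed torus in a closed contact $3$-manifold with an exact filling $X$. Then $X$ is obtained from another filling by attaching a round $1$-handle. The cocore of this handle is a solid torus with boundary $F$, whose meridian meets each dividing curve of $F$ once.
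\end{theorem}

\begin{proposition}\label{dichotomy}
Let $V\subset S^3$ be a solid torus with convex boundary and core $K$, and suppose that $V$ is not universally tight. Then $K$ is slice and $\TB(K)=-1$. Moreover $V$ has a contact embedding in $S^3$ as an unknotted solid torus, preserving the preferred longitude.
\end{proposition}

\begin{proof}
The signs in (H3) change at some torus $F$, whose slope $s_i$ is not an integer. Apply theorem \ref{menke} to $B^4$. It gives a properly embedded solid torus $Y\subset B^4$ with boundary $F$, whose meridian $x\mu+y\lambda$ meets a curve of slope $s_i$ once. As $s_i$ is not an integer, $y\ne0$.

Now $Y$ separates $B^4$ into two pieces, whose boundaries have first homology $\Z/y$ and $\Z/x$. By the Mayer--Vietoris sequence one piece has the homology of a circle, so its boundary has infinite first homology. Hence $x=0$, and a meridian disc of $Y$ is a slice disc for $K$. Furthermore $1/s_i$ is an integer. Since $\lfloor s_i\rfloor=\lfloor s\rfloor\le\TB(K)\le-1$, we conclude that $-1<s<0$ and $\TB(K)=-1$.

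Choose the integer $m$ with $-1/m\le s<-1/(m+1)$. The Farey path begins $-1,-1/2,\dots,-1/m$. We have shown that signs can change only at reciprocals of integers, so all the slices after $-1/m$ have the same sign. Their union is therefore an initial part of a basic slice from $-1/m$ to $-1/(m+1)$. Thus $V$ embeds in a solid torus made from a standard neighbourhood of slope $-1$ and $m$ basic slices with slopes $-1,-1/2,\dots,-1/(m+1)$. For any choice of signs this is the exterior of a Legendrian unknot, stabilised $m$ times with the corresponding signs.
\end{proof}

\subsection{The slope of a companion torus}

\begin{proposition}\label{thin}
Let $T\subset V$ be a transverse satellite with $p$ forward and $q$ reverse strings. After an isotopy of $\partial V$ in $S^3\setminus T$, the boundary is convex, and either $V$ is not universally tight or its slope has denominator $d\le p$.
\end{proposition}

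\begin{proof}
Among the convex tori in this isotopy class, choose one which minimises the geometric intersection number $2m$ of the dividing set with a meridian. If $m=1$ then $d=1$, so assume that $m\ge2$.

Take a Legendrian meridian meeting the dividing set $2m$ times, and a disc $D$ which it bounds and which meets $T$ in $p+q$ points. Near each of these points choose coordinates in which $\xi=\ker(dz+\rho^2d\theta)$ and $T$ is the $z$-axis, and arrange that $D$ is given by $z=0$. Perturb $D$ elsewhere to be convex. Its dividing set consists of $m$ arcs. The points of $T\cap D$ are elliptic singularities, $p$ of one sign and $q$ of the other, and each lies in a region of its own sign. After a small transverse isotopy near these points, $T$ is vertical in an invariant neighbourhood of $D$.

We claim that every outermost region of $D$ contains a point of $T$. An outermost region $R$ gives a bypass for $\partial V$, found by applying Giroux flexibility to $D$ \cite[Proposition 3.18]{H1}. Suppose that $R$ misses $T$. We can then prescribe the new characteristic foliation so that it is unchanged near $T\cap D$, and so that the bypass, a slight enlargement of $R$, avoids these points. The flexibility isotopy comes from Moser's method for vertically invariant forms, so it is stationary near the vertical lines through $T\cap D$. The bypass is therefore disjoint from $T$. Attaching it reduces $m$, a contradiction which proves the claim.

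Suppose that $V$ is universally tight. Its $d$-fold cyclic cover is tight and has $2m$ longitudinal dividing curves, which the deck group permutes freely. By (H1) all the lifts of $D$ have the same dividing set. So the dividing set of $D$, with the signs of its regions, is invariant up to isotopy under a rotation of order $d$. This rotation permutes the outermost regions freely, and hence there are at least $d$ outermost regions of some one sign. The claim gives $d\le\max(p,q)=p$.
\end{proof}

\subsection{Whitehead doubles}

We use the Homfly polynomial $P$ with $v^{-1}P_{L^+}-vP_{L^-}=zP_{L^0}$ and $P_U=1$ for the unknot $U$. Put $\delta=(v^{-1}-v)/z$. The Morton--Franks--Williams inequality \cite{FW,Morton} gives $\SL(L)\le\min\deg_vP_L-1$.

\begin{proof}[Proof of theorem \ref{lower}(ii)]
We begin with the doubles of the unknot. The skein relation gives
\begin{gather*}
P_{\mathbb U_m}=v^{-2m}\delta+\delta^{-1}(1-v^{-2m}),\\
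P_{W_+(U,m)}=v^2+vzP_{\mathbb U_m},\qquad
P_{W_-(U,m)}=v^{-2}-v^{-1}zP_{\mathbb U_m}.
\end{gather*}
Reading off the lowest degrees we find
\begin{equation}\label{twist}
\begin{aligned}
\SL(W_+(U,m))&\le1-2(m+1)_+,\\
\SL(W_-(U,m))&\le-3-2m_+\quad\text{if } m\ne0.
\end{aligned}
\end{equation}
The knot $W_-(U,0)$ is trivial and has $\SL=-1$. Let $J$ be the core of the complementary solid torus. The Whitehead link $W_-(U,0)\cup J$ has polynomial
\[
v^{-2}\delta-v^{-1}z\,(v^2\delta+vz)(v^{-2}\delta-v^{-1}z),
\]
whose lowest term is $-zv^{-3}$. Hence
\begin{equation}\label{wlink}
\SL(W_-(U,0)\cup J)\le-4.
\end{equation}

Now let $T$ be a transverse representative of $W_\pm(K,f)$, and choose $V$ by proposition \ref{thin}. Since $T$ bounds a Seifert surface in $V$, any contact embedding of $V$ in $S^3$ preserves $\slk(T)$.

If $V$ is universally tight then, as $p=1$, its slope is an integer $t$, and $t\le t_0(K)$ by (H3). Take a Legendrian Hopf link whose components both have $\tb=-1$, and embed $V$ in a small neighbourhood of one of them. The image of $T$ has type $W_\pm(U,m)$, with $m=f-t-1\ge f-t_0(K)-1$. The required bounds follow from (\ref{twist}) unless the sign is negative and $m=0$. In that case the push-off of the other component represents $J$. It has $\slk=-1$ and linking number $0$ with the image of $T$, so (\ref{wlink}) gives $\slk(T)\le-3$, as required.

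If $V$ is not universally tight, proposition \ref{dichotomy} shows that $K$ is slice, $t_0(K)=-1$ and $\slk(T)\le\SL(W_\pm(U,f))$. Again (\ref{twist}) applies, except for $W_-(K,0)$, where we obtain $\slk(T)\le-1$.
\end{proof}

\subsection{Cyclic covers}

Schubert's theorem \cite{Schubert} says that a satellite with wrapping number $\omega$ has bridge number at least $\omega$ times that of its companion. The satellite may have several components: the proof in \cite{Schultens} does not use its connectedness; see also \cite{TT}. We shall apply this to the preimage $\widehat T$ of a link $T\subset V$ in the $N$-fold cyclic cover $\widehat V$. The longitude of $\widehat V$ is the preimage of $\lambda$.

\begin{proposition}\label{wrap}
The links $T\subset V$ and $\widehat T\subset\widehat V$ have the same wrapping number.
\end{proposition}

\begin{proof}
Call the number of points in which a disc meets the link its \emph{weight}. Let $D$ be a meridian disc of $V$ of least weight, with preimage $\widehat D$. Among the meridian discs of $\widehat V$ of least weight, choose $E$ with $\partial E$ disjoint from $\widehat D$ and with the fewest circles in $E\cap\widehat D$. If there are none, then $E$ projects to an embedded meridian disc of $V$ and the result follows.

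Otherwise consider all subdiscs of $E$ or of $\widehat D$ bounded by these circles. The least weight among them is attained by an innermost one. Suppose that this is $E_0\subset E$, and let $D_0\subset\widehat D$ have the same boundary. Replacing the projection of $D_0$ by that of $E_0$ turns $D$ into another embedded meridian disc of $V$, so $D_0$ weighs no more than $E_0$. Thus the least weight is always attained in $\widehat D$, and hence by an innermost disc $D_1\subset\widehat D$. Replace the subdisc of $E$ bounded by $\partial D_1$ with a parallel copy of $D_1$. This reduces the number of circles without increasing the weight, a contradiction.
\end{proof}

\begin{proposition}\label{reembed}
Let $V\subset S^3$ be a universally tight solid torus with non-trivial core $K$ and convex boundary of slope $s=k/d$. Let $T\subset V$ be a transverse link with winding number $w\ge0$, and let $N$ be a positive multiple of $d$. Let $\Lambda$ be an oriented Legendrian knot with $r(\Lambda)\le0$, and put $\tau=\tb(\Lambda)-Ns$. Then the satellite of $\Lambda$ with pattern $\widehat T$ and framing $\tau$ has a transverse representative $T'$ with
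\[
\slk(T')\ge N\,\slk(T)+\tau(w^2-w)+w\bigl(\tb(\Lambda)-N\,\SL(K)\bigr).
\]
\end{proposition}

\begin{proof}
The cover $\widehat V$ is tight and has integer slope $Ns$. So it has a contact embedding $\phi$ in a standard neighbourhood of $\Lambda$, which takes its longitude to the framing $\tau$. Put $T'=\phi(\widehat T)$.

Restrict a nowhere zero section of $\xi$ from $S^3$ to $V$, and lift it to a section $X$ on $\widehat V$. For a transverse link $Q\subset\widehat V$ let $\slk_X(Q)$ be the linking number of $Q$ with its push-off along $X$, computed with the longitude of $\widehat V$ as zero framing. Counting crossings in an annular diagram gives $\slk_X(\widehat T)=N\slk(T)$. There is an integer $c$ such that, for every $Q$ of winding number $u$,
\begin{equation}\label{change}
\slk(\phi(Q))=\slk_X(Q)+\tau u^2+cu.
\end{equation}
The quadratic term accounts for the change of framing, and the linear term for the change of section.

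To estimate $c$, take a Legendrian curve $C$ parallel to the dividing curves, on a parallel copy of $\partial V$, and orient it in the direction of $K$. It has type $K_{d,k}$ and $\tb(C)=kd$. So (\ref{cable}) gives $k-r(C)\le d\,\SL(K)$. A component $\widehat C$ of its preimage covers $C$ with degree $N/d$, is isotopic to the core of $\widehat V$, and has twisting $Ns$. Its positive push-off $Q$ satisfies
\[
\slk_X(Q)=Ns-\frac Nd\,r(C)\le N\,\SL(K).
\]

The Legendrian knots $\phi(\widehat C)$ and $\Lambda$ are cores of the same standard neighbourhood and have the same $\tb$. They also have the same rotation number. Indeed the difference of their rotation numbers is intrinsic to the neighbourhood, and if we re-embed it around the unknot with $\tb=-1$ then both become unknots with $\tb=-1$, and so with $r=0$. Hence $\slk(\phi(Q))=\tb(\Lambda)-r(\Lambda)\ge\tb(\Lambda)$.

Equation (\ref{change}) for $Q$ now gives $\tau+c\ge\tb(\Lambda)-N\,\SL(K)$. Substituting this in (\ref{change}) for $\widehat T$ proves the proposition.
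\end{proof}

\begin{proof}[Proof of theorem \ref{satellite}]
A minimal braid for $S$ and its mirror image give transverse links $T$ and $T^*$, of types $S$ and $S^*$, with $\slk(T)+\slk(T^*)=-2\bi(S)$. Choose companion solid tori for them by proposition \ref{thin}. Both are universally tight, by proposition \ref{dichotomy}, so their slopes $s$ and $s^*$ have denominators at most $p$. By (H3) we have $s\le\TB(K)+1-1/p$, and similarly for $s^*$. Then (\ref{arc}) gives
\begin{equation}\label{gap}
g:=-s-s^*\ge\alpha(K)-2+\frac2p .
\end{equation}

Let $N$ be a large multiple of both denominators for which $Ng=2n+2$ is even. The $(n,n+1)$ torus knot has bridge number $n$ and arc index $2n+1$. By (\ref{arc}) and one stabilisation, this knot and its mirror image have Legendrian representatives $\Lambda$ and $\Lambda^*$ with
\[
\tb(\Lambda)+\tb(\Lambda^*)=-Ng.
\]
Torus knots are invertible, so we may orient both to have $r\le0$.

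Apply proposition \ref{reembed} to $(T,\Lambda)$ and to $(T^*,\Lambda^*)$. The two framings satisfy $\tau+\tau^*=0$. The resulting transverse links therefore represent a link $S'$ and its mirror image. Adding the two inequalities, and using (\ref{jones}) for $S'$ and for $K$, we get
\[
-2\bi(S')\ge-2N\bi(S)-wNg+2wN\bi(K).
\]
The braid index is at least the bridge number, so Schubert's theorem and proposition \ref{wrap} give $2\bi(S')\ge2\omega n=\omega(Ng-2)$. Since $\omega-w=2q$, it follows that
\[
\bi(S)\ge w\,\bi(K)+qg-\frac{\omega}{N}.
\]
Let $N\to\infty$ and use (\ref{gap}) to obtain (\ref{satb}).

If $p=q$, the right side of (\ref{satb}) is $q(\alpha(K)-2)+2\ge\alpha(K)$. If $p>q\ge1$ it is again at least $\alpha(K)$, because $\bi(K)\ge2$.

Finally, a minimal arc presentation of $S$ gives a reverse parallel $\mathbb S_f$ which is a closed braid on $\alpha(S)$ strings; the construction is recalled in section \ref{bands}. This link has winding number $0$ in $V$. Orientations aside, it is the union of two parallel copies of $S$, so its wrapping number is $2\omega$. Applying (\ref{satb}) with $\omega$ strings in each direction gives (\ref{sata}).
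\end{proof}

\section{The upper bounds}\label{s3}

We first show that the general estimates of theorem \ref{lower} are attained, and then construct the examples of theorem \ref{counter}.

\begin{theorem}\label{upper}
For every link $L$ and every knot $K$,
\begin{align*}
\SL(\LL_f)&\ge-2\,\dist(f,\TT(L)),\\
\SL(W_+(K,f))&\ge1-2(f-t_0(K))_+,\\
\SL(W_-(K,f))&\ge-3-2(f-t_0(K)-1)_+.
\end{align*}
\end{theorem}

\subsection{Braids from arc presentations}\label{bands}

We use a construction of Rudolph \cite{R1,R2} and Nutt \cite{Nutt}. Draw an arc presentation of $L$ with $n$ arcs as a grid diagram. Replace the horizontal edges by $n$ stacked discs and the vertical edges by $n$ half-twisted bands. The result is a union of annuli with core $L$, bounded by a closed $n$-braid. If all the bands are positive then this braid has $\slk=0$, and the framings are the Thurston--Bennequin numbers of the components of the Legendrian link defined by the grid. Making one band negative raises the framing of its component by $1$ and lowers $\slk$ by $2$. Every Legendrian link is defined by grids with arbitrarily many edges on each component.

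\begin{proof}[Proof of theorem \ref{upper}]
Let $t\in\TT(L)$ be a point nearest to $f$. Then $t_i\le f_i$ for all $i$, since stabilisation lowers any chosen coordinate. Take a large enough grid realising $t$, and make $f_i-t_i$ bands negative on the $i$-th component. This gives the first inequality.

For a knot $K$, consider such a surface with framing $f$ and $\nu$ negative bands. Any $\nu\ge(f-t_0(K))_+$ can be realised, with at least one positive band left. Replacing a band by two parallel bands of the same sign plumbs on a Hopf band of that sign. Doubling a positive band, with $\nu=(f-t_0(K))_+$, gives $W_+(K,f)$ with $\slk=1-2\nu$. Doubling a negative band, with $\nu=1+(f-t_0(K)-1)_+$, gives $W_-(K,f)$ with $\slk=-1-2\nu$.
\end{proof}

\begin{proof}[Proof of theorems \ref{main}, \ref{links} and \ref{whitehead}]
Theorems \ref{lower} and \ref{upper} give
\[
\SL(\LL_f)=-2\,\dist(f,\TT(L)).
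\]
The mirror image of $\LL_f$ is the reverse parallel of $L^*$ with framing $-f$, so (\ref{jones}) gives the formula of theorem \ref{links}. For $t\in\TT(L)$ and $t^*\in\TT(L^*)$ we have
\[
\sum|f_i-t_i|+\sum|-f_i-t_i^*|\ge-\sum(t_i+t_i^*)\ge\alpha(L).
\]
The last step is (\ref{arc}), since the linking numbers of $L$ and $L^*$ cancel. The braid constructed from a minimal grid attains the value $\alpha(L)$.

For a knot, $\TT(K)$ consists of the integers $t\le t_0(K)$. The formula becomes $\bi(\K_f)=(f-t_0(K))_++(t_1(K)-f)_+$, which is theorem \ref{main}.

In the same way, outside the excepted case,
\[
\bi(W_-(K,f))=1+(f-t_0(K)-1)_++(t_1(K)-f)_+,
\]
which is the formula of theorem \ref{whitehead}. In the excepted case $\SL(W_-(K,0))$ is odd, so it is $-3$ or $-1$. The braid index is accordingly $\alpha(K)$ or $\alpha(K)-1$.
\end{proof}

\subsection{Exceptional companions}

The next proposition knots a solid torus without changing its contact structure. The idea of using Stein handles which cancel smoothly comes from Yasui's construction of Legendrian cables with unexpectedly large $\tb$ \cite{Yasui}.

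\begin{proposition}\label{knotting}
Every unknotted solid torus $V\subset S^3$ has a contact embedding in $S^3$ which preserves the preferred longitude and takes the core to a non-trivial slice knot.
\end{proposition}

\begin{proof}
Let $E$ be the complementary solid torus. Attach a Weinstein $1$-handle to $S^3\times[0,1]$ with both feet in $E\times\{1\}$. In the new upper boundary $S^1\times S^2$, the complement of $V$ has free fundamental group. It is generated by a meridian $x$ of $V$ and a curve $y$ which runs once over the handle. Pushing $y$ across $V$ along suitable paths multiplies it by any chosen conjugates of $x^{\pm1}$. So there is a knot $C$ disjoint from $V$, isotopic to $y$ in $S^1\times S^2$, which represents
\[
x\cdot(y^2x^{-1}y^{-2})\cdot y=xy^2x^{-1}y^{-1}.
\]
Make $C$ Legendrian by a $C^0$-small isotopy, and attach a Weinstein $2$-handle along it.

The two handles cancel smoothly, so the cobordism is diffeomorphic to $S^3\times[0,1]$. Its upper boundary is a fillable contact sphere, and is therefore standard \cite{Eliashberg}. It contains an unchanged copy of $V$. The core $K$ of this copy is concordant to the unknot, through $V\times[0,1]$.

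The exterior $X$ of the concordance is $E\times[0,1]$ with the two handles attached. Its fundamental group is the non-abelian Baumslag--Solitar group $\langle x,y\mid xy^2x^{-1}=y\rangle$. Viewed from the top, $X$ is built on the exterior of $K$ with a $2$-handle and a $3$-handle. So the group of $K$ maps onto $\pi_1(X)$, and $K$ is non-trivial. Finally, $x$ generates $H_1(X)=\Z$ and the original longitude of $V$ bounds in $E$. That longitude is thus the preferred longitude of $K$.
\end{proof}

\begin{proof}[Proof of theorem \ref{counter}]
(i) The knot $W_-(U,0)$ is trivial. So the transverse unknot with $\slk=-1$ lies in some unknotted solid torus as the untwisted negative Whitehead pattern. Re-embed this torus by proposition \ref{knotting}. The pattern has winding number $0$, so its self-linking number is unchanged, and $\SL(W_-(K,0))\ge-1$. We are therefore in the excepted case of theorem \ref{lower}(ii), with $\SL=-1$, and the braid index is $\alpha(K)-1$.

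(ii) We use proposition \ref{knotting} twice, first to make the pattern and then to make the companion.

Let $V_0$ be a standard neighbourhood of a Legendrian unknot with $\tb=-1-j$, and let $J$ be the core of its complement. Identify $V_0$ with a neighbourhood of the zero section in the jet space $J^1(S^1)$. Let $Q_0\subset V_0$ be a Legendrian unknot whose front has two cusps and no crossings, and has two horizontal strands over a small interval $I\subset S^1$. It has $\tb=-1$ and $r=0$.

Choose a circle $c\subset V_0$, missing the part over $I$, which clasps the two tips of $Q_0$ so that $Q_0\cup c\cup J$ is the Borromean rings. The twisting of $V_0$ causes no difficulty, because it can be undone along a meridian disc which passes between the tips and misses $Q_0$. Let $\Omega$ be a ball with convex boundary, disjoint from $c$, obtained by slightly enlarging the union of $S^3\setminus V_0$ and the part of $V_0$ over $I$.

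Apply proposition \ref{knotting} to the exterior of a thin neighbourhood of $c$, and call the embedding $\psi$. The complements of $\Omega$ and $\psi(\Omega)$ are tight balls. By the uniqueness of tight structures on a ball \cite{Eliashberg}, $\psi|_\Omega$ extends to a contactomorphism of $S^3$. We may therefore assume that $\psi$ is the identity on $\Omega$. Then $Q=\psi(Q_0)$ lies in $V_0$ and has the following properties.
\begin{itemize}
\item Over $I$ it consists of two oppositely oriented horizontal strands.
\item It is an unknot in $S^3$ with $\tb=-1$ and $r=0$, since $Q_0$ bounds a disc disjoint from $c$.
\item It has winding number $0$ and wrapping number $2$. Indeed the exterior of $Q\cup J$ is the union, along an incompressible torus, of the exterior of the Borromean rings and that of a non-trivial knot. It is irreducible, so $Q$ meets every meridian disc.
\end{itemize}

Regard $Q\subset V_0$ as a topological pattern, using the preferred longitude, and let $Q^*$ be the mirror pattern. This too is unknotted in $S^3$. So the Legendrian unknot with $\tb=-1$ lies in some unknotted solid torus as the pattern $Q^*$. Re-embed that torus by proposition \ref{knotting}. We obtain a non-trivial slice knot $K$ whose untwisted satellite $S=Q^*(K)$ has a Legendrian representative with $\tb=-1$ and $r=0$.

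Now consider $S^*=Q(K^*)$. Put $i=(t_1(K)-1-j)_+$, and choose a Legendrian representative $\Lambda$ of $K^*$ with $\tb(\Lambda)=-1-j-i$. Identifying $V_0$ with a standard neighbourhood of $\Lambda$ adds $i$ left-handed full twists to the pattern. We cancel them by inserting $2i$ crossings between the two strands of the front over $I$. These crossings are negative, as the strands are oppositely oriented, and no cusps are added. Since the winding number is $0$, the invariants of the pattern do not depend on the embedding. So $S^*$ has a Legendrian representative with $\tb=-1-2i$ and $r=0$.

Equations (\ref{arc}) and (\ref{jones}) now give
\[
\bi(S)\le1+i,\qquad\alpha(S)\le2+2i.
\]
The satellite $S$ is non-trivial, so $i>0$ and $i=t_1(K)-1-j$. As $K$ is slice, $t_1(K)=\alpha(K)+t_0(K)\le\alpha(K)-1$. Hence $i\le\alpha(K)-2-j$, which gives both inequalities.
\end{proof}

We close with some comparisons with earlier work.

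\begin{remark}
Nutt \cite{Nutt} gave lower bounds for the braid indices of reverse parallels in terms of the arc index. As explained in \cite{DM}, his argument rests on the general bound of \cite{BM}, which theorem \ref{counter} disproves. Our proof of theorem \ref{main} is independent of \cite{BM}, and it uses neither link polynomials nor theorem \ref{menke}.
\end{remark}

\begin{remark}
Etnyre and V\'ertesi \cite{EV} studied Legendrian and transverse satellites by means of convex companion tori. They determined the maximal self-linking numbers of Whitehead doubles of uniformly thick, Legendrian simple knots. Theorem \ref{lower}(ii) needs neither hypothesis. The connection between Yasui's cables and solid tori which are not universally tight is due to McCullough \cite{McC}.
\end{remark}

\begin{remark}
Ito \cite{Ito} suggested that a satellite with winding number $w$ should have braid index at least $w\,\bi(K)$. Inequality (\ref{satb}) confirms this for non-exceptional companions. For these companions (\ref{sata}) also improves Ketchell's bound $\alpha(S)\ge\frac45(\omega\,\alpha(K))^{1/7}$ \cite{Ketchell}, which holds for all satellite knots.

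A non-trivial alternating knot $K$ is never exceptional. Indeed $\TB(K)=-\sigma(K)-1-c_-$, where $c_-$ counts the negative crossings of a reduced alternating diagram and the positive trefoil has signature $\sigma=-2$ \cite{LNg}. A slice alternating knot with $\TB=-1$ is thus positive, and hence trivial \cite{R3}. Combining (\ref{sata}) with the bound $\alpha(S)\le c(S)+2$ of \cite{BP} gives $c(S)\ge\omega\,c(K)$ for every satellite knot $S$ of an alternating knot $K$. A crossing number bound which is quadratic in $\omega$, based on adequacy, is announced in the preprint \cite{JP}.
\end{remark}

\begin{remark}
We have not determined which exceptional knots actually violate (\ref{satb}), or what the best lower bound for their satellites is. Nor do we know whether (\ref{satb}) is sharp when $q\ge1$ and $p\ge2$.
\end{remark}

\end{document}
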